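\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\allowdisplaybreaks[1]
\def\Pr{{\mathrm{Pr}}}
\def\E{{\mathrm E}}
\def\Var{{\mathrm{Var}}}
\def\ed{{\mathrm{ed}}}
\def\dist{{\mathrm{dist}}}
\def\cV{{\mathcal V}}
\def\cU{{\mathcal U}}
\def\cP{{\mathcal P}}
\def\cA{{\mathcal A}}
\def\cZ{{\mathcal Z}}

\begin{document}
\title{\huge On the Scaling Exponent and the Dispersion of Energy-Harvesting Channels with Finite Batteries and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the second-order coding rate of energy-harvesting (EH) channels with finite batteries. The channel that follows the transmitter may be any indecomposable finite-state channel, and it may insert or delete symbols. No single-letter formula for the capacity $C$ is known in this setting. We show nevertheless that the largest code of length $n$ and error probability $\varepsilon\in(0,1)$ carries $nC+r_\varepsilon\sqrt n+o(\sqrt n)$ nats. The coefficient $r_\varepsilon$ is given by a Gaussian control problem, which depends on the channel only through a compact convex set of pairs of variances. Without the EH constraints, the result becomes Strassen's normal approximation, which therefore holds for every indecomposable finite-state channel and for the deletion channel. With the EH constraints, the normal approximation can fail, because the transmitter can use its energy arrivals as a form of feedback. For channels with positive capacity and fully supported noise, we deduce that the optimal scaling exponent equals $2$ for every battery size and all but at most one $\varepsilon$.
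\end{abstract}

\section{Introduction}
\subsection{Energy-Harvesting Channels}
An EH transmitter pays for each symbol from a battery that is refilled at random. If the battery is infinite, a short saving phase turns the EH constraints into an average cost constraint, and the capacity has a single-letter form \cite{OU12,FTY16}. If the battery is finite, it can overflow, and its level becomes a channel state that depends on the past inputs and is hidden from the receiver. In general, the capacity is then known only as a limit of multi-letter expressions \cite{MH17,SNO16}. Even a noiseless binary channel with a unit battery leads to a difficult optimization \cite{TOYU17}. The situation is the same for two classical models with memory, namely indecomposable finite-state channels \cite{BBT58,Gallager68} and channels with synchronization errors \cite{Dobrushin67}.

\subsection{Scaling Exponent and Dispersion}
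A family of codes has scaling exponent $\mu$ if its gap to capacity at a fixed error probability decays as $n^{-1/\mu}$. Fong and Tan \cite{FT16} asked whether EH constraints slow this decay. They showed that the bound $\mu\le4.714$ for polar codes survives the EH constraints when the battery is infinite. On binary-input symmetric memoryless channels, polar codes with large kernels bring $\mu$ arbitrarily close to~$2$ \cite{GRY20}. The benchmark for such results is the normal approximation \cite{Strassen,Hayashi09,PPV10}: the maximal code size for a discrete memoryless channel (DMC) satisfies
\begin{equation}
\ln M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).\label{normal}
\end{equation}
The dispersion $V_\varepsilon$ is the smallest (if $\varepsilon<1/2$) or the largest (if $\varepsilon\ge1/2$) variance of the information density over the capacity-achieving inputs.

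For infinite batteries, upper and lower bounds on the second-order term were obtained in \cite{FTY16,SS16,FTO18}. For channels with memory, \eqref{normal} is known for additive Markov noise \cite{Hayashi09}, the Gilbert--Elliott channel \cite{PPV11}, conditionally additive Markov channels \cite{HW20}, and channels with an input-independent state known at both ends \cite{TT14}. In each of these cases an optimal input is explicit. To our knowledge, no expansion to order $\sqrt n$ has been proved for general finite-battery, finite-state or deletion channels. Their optimal input processes are unknown, and so there is no mixing condition from which to derive a central limit theorem.

\subsection{Main Contribution}
We find the exact term of order $\sqrt n$ for a model that contains all three kinds of channels. The information density fluctuates because of the energy arrivals, which the transmitter sees, and because of the channel noise, which it does not see. We show that the pairs of variances produced by nearly optimal inputs converge to a set $\cV$. The best code steers within $\cV$ according to the fluctuation seen so far. Steering of this kind was discovered by Wagner, Shende and Altu\u{g} \cite{WSA20} for DMCs with feedback. Here it arises without a feedback link.

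The main difficulty is that we know nothing about the input except that it is nearly optimal. Two arguments turn this knowledge into a substitute for mixing. First, an encoder that performs unusually well on some event can pretend that this event is occurring. The pretence alters few output symbols, so a large gain would contradict the definition of capacity. This confines the information density of a block of length $L$ to a window of width about $\sqrt L$, although the encoder may react to its energy in an arbitrary way. Second, the information density of a nearly optimal block is close in mean absolute value to the sum over its two halves. Together, the two facts give mean square errors that are summable over dyadic scales.

The first argument builds on Marton's coupling \cite{Marton86}, on the continuity of entropy in transport distance \cite{PW16} and on best-effort transmission \cite{OU12}. The use of concentration together with the optimal output distribution is in the spirit of \cite{PV14}, and the dyadic summation resembles that of \cite{PU05}.

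\subsection{Paper Outline}
Section~\ref{secDef} defines the model and states the results. Section~\ref{secProof} proves the main theorem, and Section~\ref{secEnd} lists what remains open. The appendices contain supporting proofs.

\subsection{Notation}
Information is measured in nats. The symbols $G,G_1,G_2,\ldots$ denote independent standard Gaussian variables, and $\Phi$ is their distribution function. We write $x^+=\max\{x,0\}$, and $[x]_T$ for the point of $[-T,T]$ nearest to $x$. Square roots of pairs are taken coordinatewise. The constants $c,c_1,c_2$ and those in $\lesssim$ and $O(\cdot)$ depend only on the channel model unless stated otherwise. An integer is \emph{dyadic} if it is a power of two. Throughout,
\[
T_L\triangleq L^{3/5},\qquad K_L\triangleq L^{1/10}.
\]

\section{Problem Formulation, Preliminaries and Main Result}\label{secDef}
\subsection{Finite-Battery EH Channel}
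\begin{Definition}\label{defChannel}
A \emph{finite-battery EH channel} consists of the following.
\begin{enumerate}
\item Finite sets $\mathcal X,\mathcal Y,\mathcal S$, an initial state $s_0$, and a transition law $q(y,s'|x,s)$ that generates $(Y_i,S_i)$ from $(X_i,S_{i-1})$. The law is \emph{indecomposable}: there is a $k_0$ such that, for each input $x^{k_0}$, some state is reached at time $k_0$ with positive probability from every initial state (cf.\ \cite[Th.~4.6.3]{Gallager68}).
\item A map $\phi$ from $\mathcal Y$ to finite, possibly empty, words over a finite alphabet. The receiver sees only the concatenation $Z=\phi(Y_1)\cdots\phi(Y_n)$. The channel is \emph{synchronous} if $\phi$ is the identity.
\item A cost $\kappa:\mathcal X\to[0,\infty)$ with an idle letter $0$ of cost zero, a battery size $B_{\max}<\infty$, and an initial level $B_0\in[0,B_{\max}]$. The energy arrivals $E_i\ge0$ are i.i.d.\ and independent of the channel noise. They take finitely many values, and $\Pr\{E_1>0\}>0$. The inputs must keep
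\[
B_i=\min\{B_{i-1}+E_i,B_{\max}\}-\kappa(X_i)
\]
non-negative for every $i$.
\end{enumerate}
\end{Definition}

Taking $\kappa\equiv0$ and $E_i\equiv1$ removes the EH constraints. The binary deletion channel has one state and three outputs, one of which $\phi$ maps to the empty word.

\begin{Definition}
An $(n,M,\varepsilon)$-code has a uniform message $w\in\{1,\ldots,M\}$, encoders $X_i=f_i(w,E^i)$ that obey the battery constraint, and a decoder that recovers $w$ from $Z$ with average error probability at most $\varepsilon$. The largest possible $M$ is denoted by $M^*(n,\varepsilon)$.
\end{Definition}

\subsection{Strategies and the Variance Region}
Following Shannon \cite{Shannon58}, a \emph{strategy} of length $L$ is a sequence $u$ of maps $X_i=u_i(E^i)$, $1\le i\le L$. We require it to obey the battery constraint when $B_0=B_{\max}$. Let $\cU_L$ be the finite set of strategies, and let $W_u$ be the law of $Z$ when $u$ is used from the state $s_0$. For $U\sim P$ on $\cU_L$, put
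\[
i_P(u;z)\triangleq\ln\frac{W_u(z)}{\sum_{u'}P(u')W_{u'}(z)},\qquad I(P)\triangleq I(U;Z),\qquad C_L\triangleq\max_PI(P),
\]
where $i_P(u;z)=-\infty$ if $W_u(z)=0$. The next lemma is proved in Appendix~\ref{appA}.

\begin{Lemma}\label{lemCap}
The limit $C\triangleq\lim_LC_L/L$ exists, and $|C_L-LC|\lesssim\ln2L$. For synchronous channels, $|C_L-LC|\lesssim1$.
\end{Lemma}

\begin{Definition}\label{defV}
Let $\cP_L\triangleq\{P:I(P)\ge LC-K_L\}$. For $P\in\cP_L$, let $J=[i_P(U;Z)-LC]_{T_L}$ and form the pair
\begin{equation}
(a,b)=\frac1L\Big(\E\big[\Var\big(\E[J|U,E^L]\,\big|\,U\big)\big],\ \E\big[\Var(J|U,E^L)\big]\Big).\label{pair}
\end{equation}
The set of these pairs is $\cV_L$. The \emph{variance region} $\cV$ is the Hausdorff limit of $\cV_L$ along dyadic $L$.
\end{Definition}

Thus $a$ is the variance caused by the energy, and $b$ is the variance caused by the noise. The existence of $\cV$ is part of Theorem~\ref{thmMain}.

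\begin{Definition}\label{defPolicy}
A \emph{policy} consists of durations $h_1,\ldots,h_k>0$ with sum $1$ and pairs $(a_i,b_i)\in\cV$, where $(a_i,b_i)$ is a measurable function of $G_1,\ldots,G_{i-1}$. Its \emph{outcome} is
\[
\zeta\triangleq\sum_{i=1}^k\sqrt{h_ia_i}\,G_i+\Big(\sum_{i=1}^kh_ib_i\Big)^{1/2}G_{k+1}.
\]
Define $\Psi(r)\triangleq\inf\Pr\{\zeta<r\}$, where the infimum is over all policies, and $r_\varepsilon\triangleq\sup\{r:\Psi(r)\le\varepsilon\}$.
\end{Definition}

\subsection{Second-Order Rate and Scaling Exponent}
\begin{Theorem}\label{thmMain}
For every finite-battery EH channel, the variance region exists and is non-empty, compact and convex. For every $\varepsilon\in(0,1)$, the number $r_\varepsilon$ is finite and
\[
\ln M^*(n,\varepsilon)=nC+r_\varepsilon\sqrt n+o(\sqrt n).
\]
\end{Theorem}

In particular, $C$ is the capacity and the strong converse holds. The control problem has a closed-form solution in two cases.

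\begin{Corollary}
If $E_1$ is constant, then $\cV=\{0\}\times[V_{\min},V_{\max}]$, and \eqref{normal} holds with $V_\varepsilon=V_{\min}$ for $\varepsilon<1/2$ and $V_\varepsilon=V_{\max}$ otherwise. This applies to every indecomposable finite-state channel and to the deletion channel. For arbitrary arrivals, if $a+b$ has the same value $V$ throughout $\cV$, then \eqref{normal} holds with $V_\varepsilon=V$.
\end{Corollary}
\begin{IEEEproof}
In the first case $a=0$ in \eqref{pair}. Every outcome is then a mixture of centered Gaussians with variances in $[V_{\min},V_{\max}]$, so $\Psi(r)=\min_b\Pr\{\sqrt b\,G<r\}$. In the second case, $\zeta$ has the law of a sum whose $i$th term is conditionally centered Gaussian with variance $h_iV$. Hence it has the law of $\sqrt V\,G$.
\end{IEEEproof}

The \emph{optimal scaling exponent} is $\mu_\varepsilon\triangleq\lim_n(-\ln n)/\ln|C-\frac1n\ln M^*(n,\varepsilon)|$ when this limit exists. The following two results are proved in Appendices~\ref{appC} and~\ref{appD}.

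\begin{Theorem}\label{thmPos}
Suppose that the channel is synchronous, that $C>0$, and that $q(y,s'|x,s)>0$ for all $y$ whenever the transition from $s$ to $s'$ is possible under $x$. Then $b>0$ throughout $\cV$. Moreover, $r_\varepsilon<0$ for small $\varepsilon$, and $\mu_\varepsilon=2$ for all but at most one $\varepsilon\in(0,1)$.
\end{Theorem}

\begin{Proposition}\label{propEx}
There is a DMC which, when used with a unit battery and Bernoulli arrivals, has $r_{1/2}>0$. For this channel, \eqref{normal} fails at $\varepsilon=1/2$ for every choice of $V_\varepsilon$.
\end{Proposition}

\section{Proof of the Main Result}\label{secProof}
\subsection{Cutting a Transmission into Blocks}
We realize the channel by i.i.d.\ random maps $F_1,F_2,\ldots$ that are independent of the energies. The values $F_i(x,s)$ are independent with laws $q(\cdot,\cdot|x,s)$, and $(Y_i,S_i)=F_i(X_i,S_{i-1})$.

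For given inputs, a window of $k_0$ slots is \emph{merging} if its maps lead all starting states to the same final state. This has probability at least a positive constant. Indeed, fix the target state provided by indecomposability, and require each map to send every state that can still reach the target to another such state. Two runs that share their inputs and maps have the same outputs after a merging window.

Let $\cZ_L$ be the set of words of length at most $L\max_y|\phi(y)|$, and let $\ed$ denote edit distance. Changing one $Y_i$ changes $Z$ by $O(1)$ edits. At most $(cL)^j$ words of $\cZ_L$ are at distance $j$ from a given one. Hence there is a $\lambda_L\lesssim\ln2L$ with $\sum_{z'\in\cZ_L}e^{-\lambda_L\ed(z,z')}\le2$ for all $z\in\cZ_L$. This has two consequences. Random words in $\cZ_L$ satisfy
\begin{equation}
H(Z'|Z)\le\lambda_L\E[\ed(Z,Z')]+\ln2.\label{entEdit}
\end{equation}
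Also, if $Q$ is a sub-probability on $\cZ_L$, then so is
\[
Q^\sharp(z)\triangleq\tfrac12\max_{z'}Q(z')e^{-\lambda_L\ed(z,z')}.
\]
We write $Q_1\star Q_2$ for the image of $Q_1\times Q_2$ under concatenation.

Now cut the slots of a strategy $u\in\cU_n$ into $k$ consecutive blocks. Let $U_j$ be the rule that $u$ follows in block $j$ once the earlier energies are fixed. It is again a strategy, since a fuller battery never makes an input infeasible. Let $Z_j$ be the output of $U_j$ under the energies and maps of block $j$, with the channel \emph{restarted from $s_0$}. Given all earlier energies and maps, $Z_j$ has law $W_{U_j}$. The true and the restarted outputs agree after the first merging window of each block, so
\begin{equation}
\E[\ed(Z,Z_1\cdots Z_k)]\lesssim k.\label{restart}
\end{equation}
The next lemma is proved in Appendix~\ref{appA}.

\begin{Lemma}\label{lemCut}
(a) If $Q_1,\ldots,Q_k$ are positive sub-probabilities and $Q=(Q_1\star\cdots\star Q_k)^\sharp$, then
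\[
\E\bigg[\Big(\ln\frac{W_u(Z)}{Q(Z)}-\sum_{j=1}^k\ln\frac{W_{U_j}(Z_j)}{Q_j(Z_j)}\Big)^+\bigg]\lesssim k\ln2n .
\]
(b) For a random strategy $U$, we have $I(U;Z)\le\sum_jI(U_j;Z_j)+O(k\ln2n)$. For synchronous channels the error term is $O(k)$.
\end{Lemma}

For dyadic $L\le N$ and $P$ on $\cU_N$, cut $U\sim P$ into blocks of length $L$. Let $P^{[L]}$ be the law of $U_j$ for a uniformly chosen~$j$. We write $u^{[L]}$ when $P$ is concentrated at $u$. Repeated halving, Lemma~\ref{lemCut}(b) and the concavity of $I$ give
\begin{equation}
I(P)\le\frac NL\big(I(P^{[L]})+O(\ln2L)\big).\label{halve}
\end{equation}
In the synchronous case, $O(\ln 2L)$ can be replaced by $O(1)$.

\subsection{Reference Distributions}
We use the standard fact that the optimal output distribution of a finite channel is within divergence at most the capacity from every row \cite[Th.~4.5.1]{Gallager68}. Thus there is a $Q_L^*$ with $D(W_u\|Q_L^*)\le C_L$ for all $u\in\cU_L$.

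For each dyadic $L$, cover the compact set $\{P:I(P)\le LC-K_L\}$ by finitely many convex sets $\mathcal G_{L,1},\ldots,\mathcal G_{L,m_L}$ on which $I\le LC-K_L+1$. For dyadic $N>L$, let $Q_{N,L,k}$ be the optimal output distribution of the channel $u\mapsto W_u$ restricted to $\{u\in\cU_N:u^{[L]}\in\mathcal G_{L,k}\}$. It is taken to be zero if this set is empty. Define positive sub-probabilities recursively by
\begin{equation}
Q_N\triangleq\frac14(Q_N^*)^\sharp+\frac14(Q_{N/2}\star Q_{N/2})^\sharp+\frac14\sum_{\text{dyadic }L<N}\ \sum_{k=1}^{m_L}\frac{2^{-L}}{m_L}Q_{N,L,k}\label{defQ}
\end{equation}
for dyadic $N\ge2$. For all other $N$, keep only the first term.

For $u\in\cU_L$ and $Z\sim W_u$, define
\[
R\triangleq\ln\frac{W_u(Z)}{Q_L(Z)}-LC,\qquad J\triangleq[R]_{T_L},\qquad\bar J\triangleq J-\E[J],\qquad d(u)\triangleq|\E[R]|.
\]
We call $d(u)$ the \emph{deficit} of $u$. When the strategy is random, the expectations in these definitions are conditional on it, and $d(P)\triangleq\E[d(U)]$. Let $v_L(P)=(a_L(P),b_L(P))$ be the pair \eqref{pair} computed with this $J$. It is affine in $P$.

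The last term of \eqref{defQ} detects strategies whose short blocks are poorly distributed. By convexity and \eqref{halve}, each restricted channel above has capacity at most $NC-N/L$ when $L$ is large. Therefore, for every large dyadic $L$, all sufficiently large dyadic $N$ and all $u\in\cU_N$,
\begin{equation}
u^{[L]}\notin\cP_L\quad\Longrightarrow\quad d(u)\ge\frac NL-\ln(2^{L+2}m_L)\ge\frac N{2L}.\label{detect}
\end{equation}

\subsection{Concentration for Arbitrary Strategies}
A single energy arrival can change all later inputs, so $R$ need not concentrate around its mean. The following one-sided estimate holds regardless.

\begin{Lemma}\label{lemConc}
For every $u\in\cU_L$ and every event $\cA$ determined by $Z$,
\[
\E[R\,\mathbf 1_{\cA}]\le c\ln^2(2L)\Big(1+\sqrt{L\ln2L}\,\min\{\Pr(\cA),\Pr(\cA^c)\}\Big).
\]
\end{Lemma}
\begin{IEEEproof}
Assume that $\Pr(\cA)>0$. List the randomness in the order $\omega=(E_1,\ldots,E_L,F_1,\ldots,F_L)$, and put $p_t=\Pr(\cA|\omega^t)$.

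\emph{Step 1: Coupling.} We couple $\omega$ with a sequence $\tilde\omega=(\tilde E^L,\tilde F^L)$ that has the law of $\omega$ conditioned on $\cA$. At step $t$, draw $\omega_t$ from its own law, independently of the past. Then draw $\tilde\omega_t$ from a maximal coupling with its conditional law given $\tilde\omega^{t-1}$, using fresh randomness. In this way, $\tilde E^L$ is a causal randomized function of $E^L$, and $F^L$ is independent of both. The number $\nu$ of indices with $\omega_t\ne\tilde\omega_t$ satisfies
\[
\Pr(\cA)\,\E[\nu]=\frac12\sum_{t=1}^{2L}\E|p_t-p_{t-1}|.
\]
Let $\sigma_t$ be the sign of $p_t-p_{t-1}$, and let $\Delta=\sum_t(\sigma_t-\E[\sigma_t|\omega^{t-1}])$. The last sum equals $\E[\Delta\mathbf 1_\cA]=-\E[\Delta\mathbf 1_{\cA^c}]$. We have $|\Delta|\le4L$, and the Azuma--Hoeffding inequality gives $\Pr\{|\Delta|>2\sqrt{L\ln2L}\}\le1/L$. Hence
\begin{equation}
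\Pr(\cA)\,\E[\nu]\le2+\sqrt{L\ln2L}\,\min\{\Pr(\cA),\Pr(\cA^c)\}.\label{mismatch}
\end{equation}

\emph{Step 2: Imitation.} Let $\tilde X^L$, $\tilde B^L$ and $\tilde Z$ be the inputs, battery levels and output of $u$ under $\tilde\omega$. Consider a transmitter that starts with a full battery, receives $E^L$ and computes $\tilde X_i$. It sends $X_i'=\tilde X_i$ if it can afford this letter, and sends $0$ otherwise. Let $B_i'$ be its battery level and $Z'$ its output under $F^L$. This transmitter uses a mixture of strategies, so convexity gives
\begin{equation}
D(P_{Z'}\|Q_L^*)\le C_L.\label{kkt}
\end{equation}

The shortfall $(\tilde B_i-B_i')^+$ is at most $B_{\max}$, and it can grow only in a slot with $E_i\ne\tilde E_i$. A letter is replaced only when the shortfall is positive. The replacement lowers the shortfall to zero or by at least the smallest positive cost. So $O(1)$ letters are replaced per energy mismatch, and $(X_i',F_i)\ne(\tilde X_i,\tilde F_i)$ in $O(\nu)$ slots.

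The inputs $X'^L$ are independent of $F^L$. With probability at least $1-1/L$, every run of $\lceil c\ln2L\rceil$ slots therefore contains a merging window for $(X'^L,F^L)$. On this event, the two outputs can differ only within $O(\ln 2L)$ slots after a slot where the inputs or maps differ. Thus
\begin{equation}
\E[\ed(Z',\tilde Z)]\lesssim1+\E[\nu]\ln2L.\label{close}
\end{equation}

\emph{Step 3: Comparison.} By \eqref{defQ}, $-\ln Q_L(\tilde Z)\le-\ln Q_L^*(Z')+\lambda_L\ed(Z',\tilde Z)+\ln8$. Also, $H(\tilde Z)\ge H(Z')-H(Z'|\tilde Z)$. With \eqref{entEdit} and \eqref{kkt}, these give
\[
D(P_{\tilde Z}\|Q_L)\le C_L+2\lambda_L\E[\ed(Z',\tilde Z)]+\ln16 .
\]
The left side equals $\E[R|\cA]+LC-\ln\Pr(\cA)$, which is at least $\E[R|\cA]+LC$. Multiply by $\Pr(\cA)$ and apply Lemma~\ref{lemCap}, \eqref{mismatch} and \eqref{close}.
\end{IEEEproof}

For large $L$, the coefficient of the minimum in Lemma~\ref{lemConc} is at most $T_L$. Taking for $\cA$ the whole space, $\{R>T_L\}$ and $\{R\ge-T_L\}$ in turn, we obtain
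\begin{equation}
\E[R]\le cK_L,\qquad\E[(R-J)^+]\le cK_L,\qquad\E[J]\le cK_L.\label{three}
\end{equation}
After $c$ is enlarged, these hold for all $L$. Since $\E|R-J|=2\E[(R-J)^+]+\E[J]-\E[R]$ and $|\E[J]|\le d(u)+\E|R-J|$, it follows that
\begin{equation}
\E|R-\bar J|\lesssim K_L+d(u).\label{RJ}
\end{equation}

Suppose now that $U\sim P$ with $I(P)\ge LC-O(K_L)$. Then $\E[R]=I(P)-LC+D(P_Z\|Q_L)$, and \eqref{three} shows that both $d(P)$ and $D(P_Z\|Q_L)$ are $O(K_L)$. We also have $\E|\ln(P_Z/Q_L)(Z)|\le D(P_Z\|Q_L)+2$. Therefore
\begin{equation}
d(P)\lesssim K_L,\qquad\E|i_P(U;Z)-LC-R|\lesssim K_L,\qquad\E|i_P(U;Z)-LC-\bar J|\lesssim K_L.\label{good}
\end{equation}

\subsection{Variances Across Scales}
\begin{Lemma}\label{lemScale}
For dyadic $L\le N$ and every $P$ on $\cU_N$,
\[
\Big|\sqrt{v_N(P)}-\sqrt{v_L(P^{[L]})}\Big|\lesssim L^{-3/20}+\sqrt{T_N\,d(P)/N}.
\]
\end{Lemma}
\begin{IEEEproof}
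First cut a fixed $u\in\cU_{2\ell}$ into halves, indexed by $1$ and $2$. Lemma~\ref{lemCut}(a) and the second term of \eqref{defQ} give $\E[(R-R_1-R_2)^+]\lesssim K_\ell$. By \eqref{three}, $d(U_j)\le-\E[R_j|U_j]+2cK_\ell$. Hence
\begin{equation}
\E[d(U_1)+d(U_2)]\le d(u)+O(K_\ell).\label{defrec}
\end{equation}
The identity $|x|=2x^+-x$ now yields $\E|R-R_1-R_2|\lesssim K_\ell+d(u)$. By \eqref{RJ} and \eqref{defrec}, the same bound holds for $\E|\bar J-\bar J_1-\bar J_2|$. This last variable is bounded by $O(T_\ell)$, so
\begin{equation}
\E[(\bar J-\bar J_1-\bar J_2)^2]\lesssim T_\ell\big(K_\ell+d(u)\big).\label{twoscale}
\end{equation}

Next let $U\sim P$. For each dyadic $\ell\le N$, let $\Sigma_\ell$ be the sum of the variables $\bar J$ over the $N/\ell$ blocks of length $\ell$. Iterating \eqref{defrec} shows that the expected total deficit of these blocks is at most $d(P)+O(N\ell^{-9/10})$. The difference $\Sigma_{2\ell}-\Sigma_\ell$ is a sum of martingale differences, one for each block of length $2\ell$. So \eqref{twoscale} gives
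\[
\E[(\Sigma_{2\ell}-\Sigma_\ell)^2]\lesssim N\ell^{-3/10}+T_\ell\,d(P).
\]
Summing the square roots over dyadic $\ell$ with $L\le\ell<N$, we get
\begin{equation}
\|\Sigma_N-\Sigma_L\|_2\lesssim\sqrt N\,L^{-3/20}+\sqrt{T_N\,d(P)}.\label{tele}
\end{equation}

Let $\Pi$ denote conditional expectation given $(U,E^N)$. Applied to the variable $\bar J$ of one block, $\Pi$ averages over the maps of that block only. Both $\Pi\bar J$ and $\bar J-\Pi\bar J$ are martingale differences across the blocks. Therefore
\[
\|\Pi\Sigma_\ell\|_2^2=Na_\ell(P^{[\ell]}),\qquad\|\Sigma_\ell-\Pi\Sigma_\ell\|_2^2=Nb_\ell(P^{[\ell]}).
\]
The lemma follows from \eqref{tele}, because $\Pi$ is an orthogonal projection.
\end{IEEEproof}

\begin{Lemma}\label{lemRegion}
Along dyadic $L$, the sets $v_L(\cP_L)$ and $\cV_L$ converge to the same non-empty compact convex set $\cV$. For each $\eta>0$ there is a $c_\eta$ such that, for all large dyadic $N$ and \emph{every} $u\in\cU_N$,
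\begin{equation}
\dist(v_N(u),\cV)\le\eta+c_\eta T_N\,d(u)/N.\label{every}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
For large $L$, the set $v_L(\cP_L)$ is non-empty by Lemma~\ref{lemCap}. It is convex because $I$ is concave and $v_L$ is affine. Let $N\ge2L$ and $P\in\cP_N$. Since $K_NL/N\le2^{-9/10}K_L$, \eqref{halve} shows that $P^{[L]}\in\cP_L$ when $L$ is large. By Lemma~\ref{lemScale} and \eqref{good}, $\sqrt{v_N(P)}$ is within $O(L^{-3/20})$ of $\sqrt{v_L(P^{[L]})}$.

Fixing $L$ shows that the sets $v_N(\cP_N)$ are uniformly bounded. Let $\cV$ be the set of subsequential limits of their points. Each point of $\cV$ is within $O(L^{-3/20})$ of $v_L(\cP_L)$. By compactness, $v_L(\cP_L)$ eventually lies in any neighborhood of $\cV$. This proves convergence, and the limit is convex.

By \eqref{good}, the two versions of $J$ that define $v_L(\cP_L)$ and $\cV_L$ differ in mean square by $O(T_LK_L)=o(L)$. The square roots of the two variances in \eqref{pair} are norms of orthogonal projections of $J$. Hence $\cV_L$ has the same limit.

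To prove \eqref{every}, fix a dyadic $L$ that is large in terms of $\eta$, and put $t=T_Nd(u)/N$. If $u^{[L]}\in\cP_L$, then Lemma~\ref{lemScale} gives
\[
\dist(v_N(u),\cV)\le\eta/2+O(\sqrt t+t)\le\eta+c_\eta t.
\]
Otherwise, $t\ge1$ for large $N$ by \eqref{detect}. Lemma~\ref{lemScale} then gives $|v_N(u)|\le c_\eta t$, because $v_L$ is bounded for the fixed $L$.
\end{IEEEproof}

\subsection{From Blocks to Policies}
Let $f:\mathbb R\to[0,1]$ be smooth and constant on each side of some bounded interval. Put $\bar f(x,y)=\E[f(x+\sqrt y\,G)]$ for $y\ge0$. This function is Lipschitz, since $\partial_y\bar f=\frac12\partial_x^2\bar f$. The next lemma is proved in Appendix~\ref{appB}.

\begin{Lemma}\label{lemControl}
(a) The number $r_\varepsilon$ is finite, $\Psi(r)<\varepsilon$ for $r<r_\varepsilon$, and $\Psi(r)>\varepsilon$ for $r>r_\varepsilon$.

(b) For each $\delta>0$, there is a smooth function $\psi(t,x,y)$ on $[0,1]\times\mathbb R\times[0,\infty)$ with bounded derivatives such that
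\[
\psi(1,\cdot,\cdot)\le\bar f+\delta,\qquad\psi(0,0,0)\ge\inf_{\text{policies}}\E[f(\zeta)]-\delta,\qquad
\partial_t\psi+\tfrac a2\partial_x^2\psi+b\,\partial_y\psi\ge0\quad\text{for all }(a,b)\in\cV.
\]
\end{Lemma}

Both halves of the proof of Theorem~\ref{thmMain} use $m\sim n/N$ blocks of the dyadic length $N\in[n^{3/5},2n^{3/5})$. With $T=T_N$ and $K=K_N$,
\begin{equation}
m=O(n^{0.4}),\qquad T=O(n^{0.36}),\qquad mK=O(n^{0.46}),\qquad TN=O(n^{0.96}).\label{sizes}
\end{equation}
The strategy $U_j$ of block $j$ may depend on the earlier energies and on the codebook, but it never depends on the maps. Let $\mathcal F$ be generated by all strategies and energies, and define
\[
\xi_j=\frac{\E[\bar J_j|\mathcal F]}{\sqrt n},\qquad\gamma_j=\frac{\Var(J_j|\mathcal F)}n,\qquad(\Xi_k,\Gamma_k)=\sum_{j\le k}(\xi_j,\gamma_j).
\]
The pair $(\xi_j,\gamma_j)$ is a function of $U_j$ and the energies of block $j$, so the transmitter knows it at the end of that block. We have $|\xi_j|\le2T/\sqrt n$ and $\gamma_j\le T^2/n$. Given $U_j$ and the past,
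\begin{equation}
\E[\xi_j]=0,\qquad\big(\E[\xi_j^2],\E[\gamma_j]\big)=\frac Nn\,v_N(U_j).\label{moments}
\end{equation}
Given $\mathcal F$, the variables $\bar J_j$ are independent. Replacing them one at a time by Gaussians with the same conditional means and variances gives
\begin{equation}
\bigg|\E\Big[f\Big(\frac1{\sqrt n}\sum_{j=1}^m\bar J_j\Big)\Big]-\E[\bar f(\Xi_m,\Gamma_m)]\bigg|\lesssim\|f'''\|_\infty\frac T{\sqrt n}\,\E[\Gamma_m].\label{lind}
\end{equation}

\subsection{Achievability by Adaptive Save-and-Transmit}
\begin{Proposition}\label{propAch}
If $r<r_\varepsilon$, then $\ln M^*(n,\varepsilon)\ge nC+r\sqrt n-n^{0.48}$ for all large $n$.
\end{Proposition}
\begin{IEEEproof}
Fix $r'\in(r,r_\varepsilon)$ and an $f$ with $\mathbf 1\{x\le r\}\le f(x)\le\mathbf 1\{x<r'\}$. By Lemma~\ref{lemControl}(a), some policy has $\E[f(\zeta)]<\varepsilon$. Let $h_1,\ldots,h_k$ be its durations. For a closed set $\cV_0\subseteq\cV$, define $g_k=\bar f$ and
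\begin{equation}
g_{i-1}(x,y)=\min_{(a,b)\in\cV_0}\E\big[g_i(x+\sqrt{h_ia}\,G,\ y+h_ib)\big].\label{dp}
\end{equation}
If $\cV_0=\cV$, backward induction gives $g_0(0,0)\le\E[f(\zeta)]$. The functions $g_i$ are bounded and uniformly Lipschitz, so we can fix a finite $\cV_0$ with $g_0(0,0)<\varepsilon$. For each $v\in\cV_0$, Lemma~\ref{lemRegion} provides $P_v\in\cP_N$ with $v_N(P_v)\to v$.

\emph{Encoder.} Precede each block by $s=\lceil\ln^2n\rceil$ idle slots, and let $m=\lfloor n/(N+s)\rfloor$. If more than $s$ slots remain, use them for $s$ idle slots and one final shorter block. Otherwise stay idle in them. With probability tending to one, the battery is full at the start of every block. If this fails, the transmitter stays idle from then on, and we count an error.

For each message, each $j\le m$ and each $v\in\cV_0$, draw an independent strategy from $P_v$. For the shorter block, draw one strategy per message from a distribution that maximizes $I$. Group the $m$ blocks into $k$ epochs of $h_im+O(1)$ blocks each. At the start of epoch $i$, the transmitter selects a $v$ that attains the minimum in \eqref{dp} at the current value of $(\Xi,\Gamma)$. It uses the strategies labeled $v$ throughout that epoch.

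\emph{The transmitted message.} Given the past, the pairs $(\xi_j,\gamma_j)$ within an epoch are i.i.d.\ and uniformly small. By \eqref{moments}, the central limit theorem and the law of large numbers, their sum converges in law to $(\sqrt{h_ia}\,G,h_ib)$ when $v=(a,b)$. Such convergence is uniform over test functions with a common bound and a common Lipschitz constant. Backward induction gives $\E[\bar f(\Xi_m,\Gamma_m)]\to g_0(0,0)$.

Let $\Lambda$ be the sum of the information densities $i_P(U_j;Z_j)$ over all blocks, each computed with the distribution used in that block. By \eqref{good} and \eqref{sizes}, $\E|\Lambda-nC-\sum_{j\le m}\bar J_j|=O(n^{0.46})$. Put $\tau=nC+r\sqrt n-n^{0.47}$. Then \eqref{lind} gives
\begin{equation}
\limsup_{n\to\infty}\Pr\{\Lambda<\tau\}\le g_0(0,0)<\varepsilon.\label{true}
\end{equation}

\emph{Decoder.} A \emph{candidate} consists of one label from $\cV_0$ per epoch and one word $z_j$ per block, such that the concatenation of the words is within edit distance $n^{0.42}$ of the received word. There are $\exp(O(n^{0.42}\ln n))$ candidates. The idle slots and the restarts account for $O(ms)$ edits in expectation. So the true labels and the words $Z_j$ form a candidate with probability tending to one.

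The decoder looks for a unique message whose summed information density is at least $\tau$ for some candidate. The strategies of a wrong message are independent of the received word, and $\E[e^{i_P(U;z)}]\le1$ for each fixed $z$. A wrong message therefore passes with probability at most $\exp(O(n^{0.42}\ln n)-\tau)$. With $M=\lceil\exp(nC+r\sqrt n-n^{0.48})\rceil$, the probability that any of the $M-1$ wrong messages passes tends to zero. Together with \eqref{true}, this shows that some codebook has error probability below $\varepsilon$.
\end{IEEEproof}

\subsection{Converse}
\begin{Proposition}\label{propCon}
If $r>r_\varepsilon$, then $\ln M^*(n,\varepsilon)<nC+r\sqrt n$ for all large $n$.
\end{Proposition}
\begin{IEEEproof}
Fix $r_\varepsilon<\rho_1<\rho_2<\rho_3<r$, and consider a code with $\ln M\ge nC+r\sqrt n$. Each message determines a strategy $u\in\cU_n$. Cut it into $m=\lfloor n/N\rfloor$ blocks of length $N$ and at most one shorter block. Let $Q$ be formed from the distributions \eqref{defQ} of these blocks as in Lemma~\ref{lemCut}(a). All estimates below are uniform in $u$.

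\emph{Step 1: Reduction to a sum over blocks.} The decoding sets are disjoint. Hence the probability of decoding correctly while $W_u(Z)\le Me^{-n^{0.4}}Q(Z)$ is at most $e^{-n^{0.4}}$. Put $R_j'=\min\{R_j,T\}$. By \eqref{three} and \eqref{sizes}, both $\sum_{j\le m}(R_j-R_j')$ and the positive part of $R$ for the shorter block have mean $o(\sqrt n)$. Lemma~\ref{lemCut}(a) and Markov's inequality give
\begin{equation}
\Pr\{\text{correct decoding}\}\le\max_u\Pr(\cA)+o(1),\qquad\cA\triangleq\Big\{\sum_{j\le m}R_j'\ge\rho_3\sqrt n\Big\}.\label{meta}
\end{equation}

\emph{Step 2: A large total deficit prevents success.} Fix the strategy $u'$ of one block. Write $R'=J-e_0$, where $e_0=(J-R)^+$ is positive only if $J=-T$. Since $Q_N\le1$, we have $e_0\le NC-\ln W_{u'}(Z)$. Also, $\Pr\{-\ln W_{u'}(Z)>\ln|\cZ_N|+t\}\le e^{-t}$. Hence $\E[e_0]\le\E[\min\{e_0,c_1N\}]+1$ for some $c_1$. For some $c_2\in(0,1]$,
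\[
e^{R'/N}=e^{J/N}-e^{-T/N}(1-e^{-e_0/N})\le1+\frac JN+\frac{T^2}{N^2}-c_2\frac{\min\{e_0,c_1N\}}N.
\]
By \eqref{three}, $\E[J]-c_2\E[e_0]\le(1-c_2)\E[J]+c_2\E[R]\le O(K)-c_2d(u')$. Thus
\[
\E[e^{R'/N}]\le\exp\Big(\frac{O(K)-c_2d(u')}N+\frac{T^2}{N^2}\Big).
\]
Apply this bound conditionally, block by block. Since $m(K/N+T^2/N^2)\to0$, we have $\E[\exp(\sum_j(R_j'+c_2d(U_j))/N)]\le2$ for large $n$. On $\cA$ we have $\sum_jR_j'\ge-N$, so
\begin{equation}
\Pr\Big(\cA\cap\Big\{\sum_{j\le m}d(U_j)>N\ln n\Big\}\Big)\le2e\,n^{-c_2}.\label{large}
\end{equation}

\emph{Step 3: A small total deficit confines the variances.} By \eqref{good}, there is a $u^\circ\in\cU_N$ with $d(u^\circ)\lesssim K$. Starting with the first block whose deficit would bring the total above $N\ln n$, replace every strategy by $u^\circ$. This decision depends only on earlier energies. From now on, all variables refer to the modified sequence, whose total deficit is $O(N\ln n)$. We have $R_j'\le J_j\le\bar J_j+cK$ by \eqref{three}. So \eqref{large} shows that the original event satisfies
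\begin{equation}
\Pr(\cA)\le\Pr\Big\{\sum_{j\le m}\bar J_j\ge\rho_2\sqrt n\Big\}+o(1).\label{modified}
\end{equation}
Put $h=N/n$. By \eqref{every}, $h\sum_j\dist(v_N(U_j),\cV)\le\eta+O(c_\eta TN\ln n/n)$. As $\eta$ is arbitrary, \eqref{sizes} gives
\begin{equation}
h\sum_{j\le m}\dist(v_N(U_j),\cV)=o(1).\label{confine}
\end{equation}
In particular, $\E[\Gamma_m]=O(1)$.

\emph{Step 4: Comparison with policies.} Choose $f$ with $\mathbf 1\{x\le\rho_1\}\le f(x)\le\mathbf 1\{x<\rho_2\}$. Fix $\delta>0$, and take $\psi$ from Lemma~\ref{lemControl}(b). Expand $\psi(jh,\Xi_j,\Gamma_j)$ around its value at $j-1$, to second order in $\xi_j$ and to first order in $h$ and $\gamma_j$. The remainder is $o(1)(h+\xi_j^2+\gamma_j)$. By \eqref{moments} and the differential inequality for $\psi$, the conditional mean of the increment is at least
\[
-c_\psi h\,\dist(v_N(U_j),\cV)-o(1)\,h\big(1+|v_N(U_j)|\big),
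\]
where $c_\psi$ depends on $\psi$. Summing over $j$ and using \eqref{confine} and $mh\to1$, we obtain
\[
\E[\bar f(\Xi_m,\Gamma_m)]\ge\psi(0,0,0)-\delta-o(1)\ge\Psi(\rho_1)-2\delta-o(1).
\]
By \eqref{lind}, \eqref{modified} and \eqref{meta}, the error probability of the code is at least $\Psi(\rho_1)-2\delta-o(1)$. By Lemma~\ref{lemControl}(a), this exceeds $\varepsilon$ when $\delta$ is small and $n$ is large.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thmMain}]
Combine Lemma~\ref{lemRegion}, Lemma~\ref{lemControl}(a) and Propositions~\ref{propAch} and~\ref{propCon}.
\end{IEEEproof}

\section{Concluding Remarks}\label{secEnd}
For the channels studied here, a finite battery, channel memory and loss of synchronization all leave the gap to capacity of optimal codes at $O(n^{-1/2})$. A finite battery can, however, change the shape of the second-order term. Several questions remain. Like $C$, the region $\cV$ is given by a multi-letter limit, and we have no closed form for it even for the deletion channel. Our converse gives no explicit rate for the $o(\sqrt n)$ term. Finally, our codes are not efficient. We do not know whether polar codes, or any codes of polynomial complexity, approach the capacity of every finite-battery channel with a finite scaling exponent.

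\appendices
\section{Proofs of Lemmas~\ref{lemCap} and~\ref{lemCut}}\label{appA}
\begin{IEEEproof}[Proof of Lemma~\ref{lemCut}]
Write $Z^k=(Z_1,\ldots,Z_k)$. Specifying the block boundaries in a word costs $O(k\ln2n)$ nats. So \eqref{entEdit} and \eqref{restart} give
\begin{equation}
H(Z|Z^k)+H(Z^k|Z)\lesssim k\ln2n,\label{both}
\end{equation}
whether the strategy is fixed or random. In the synchronous case, the two outputs differ only on a prefix of each block. Its length has bounded mean, so the bound improves to $O(k)$.

For (a), let $p$ denote probabilities under $u$. The difference inside the positive part equals
\[
\ln\frac{p(Z)}{p(Z^k)}+\ln\prod_{j=1}^k\frac{p(Z_j|Z^{j-1})}{W_{U_j}(Z_j)}+\ln\frac{\prod_jQ_j(Z_j)}{Q(Z)}.
\]
The first term is at most $-\ln p(Z^k|Z)$, which is non-negative and has mean $H(Z^k|Z)$. The product in the second term has mean at most one, by conditioning on the earlier energies and maps one block at a time. So the positive part of its logarithm has mean at most one. The third term is at most $\lambda_n\ed(Z,Z_1\cdots Z_k)+\ln2$.

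For (b), we have $I(U;Z)\le I(U;Z^k)+H(Z|Z^k)$. Moreover, $I(U;Z^k)\le\sum_jI(U,Z^{j-1};Z_j)\le\sum_jI(U_j;Z_j)$, because $(U,Z^{j-1})-U_j-Z_j$ is a Markov chain.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemCap}]
Lemma~\ref{lemCut}(b) gives $C_{L+L'}\le C_L+C_{L'}+O(\ln(L+L'))$. For the reverse inequality, draw $U_1$ and $U_2$ independently from maximizing distributions of lengths $L$ and $L'$. Use $U_1$ first. In the second block, compute the inputs of $U_2$, but send $0$ until the real battery is full. After that, the inputs of $U_2$ are affordable and are sent.

The waiting time has bounded mean, and so does the further time until a merging window. Let $Z_1$ and $Z_2$ be the outputs that $U_1$ and $U_2$ would produce from a full battery and the state $s_0$. As in \eqref{both}, $H(Z_1,Z_2|Z)\lesssim\ln(L+L')$. Since $I(U_1,U_2;Z_1,Z_2)=C_L+C_{L'}$, we conclude that
\[
|C_{L+L'}-C_L-C_{L'}|\lesssim\ln(L+L').
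\]
In the synchronous case the bound is $O(1)$.

If a sequence is subadditive up to a non-decreasing error $e(n)$ with $\sum_ne(n)/n^2<\infty$, then its $n$th term divided by $n$ has a limit \cite{BE52}. So $C$ exists. Summing the estimates for $C_{2\ell}/(2\ell)-C_\ell/\ell$ over $\ell=L,2L,4L,\ldots$ gives the stated bounds.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lemControl}}\label{appB}
(a) Let $\sigma^2=\max_{\cV}(a+b)$. Every outcome has mean zero and variance at most $\sigma^2$, so $r_\varepsilon$ is finite by Chebyshev's inequality. Since $\Psi$ is non-decreasing, it suffices to show that $\Psi(r')<\Psi(r)$ whenever $r'<r$ and $0<\Psi(r)<1$.

Take a policy with $p=\Pr\{\zeta<r\}$, and regard $\zeta$ as a function of $\mathbf G=(G_1,\ldots,G_{k+1})$. For $\theta\in(0,1)$, let $\pi$ have density $1+\theta(p-\mathbf 1\{\zeta<r\})$ with respect to the law of $\mathbf G$. Its divergence from that law is at most $\theta^2$. We use Talagrand's transportation inequality in the triangular form given by its proof \cite{Talagrand96}. It provides $\tilde{\mathbf G}\sim\pi$ such that $\tilde G_i$ is a function of $G_1,\ldots,G_i$ and $\E|\tilde{\mathbf G}-\mathbf G|^2$ is at most twice the divergence.

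Define a new policy by applying the old rules to $\tilde G_1,\tilde G_2,\ldots$. By the Cauchy--Schwarz inequality, its outcome differs from $\zeta(\tilde{\mathbf G})$ by at most $\sigma|\tilde{\mathbf G}-\mathbf G|$. Hence
\[
\Psi(r')\le p-\theta p(1-p)+\frac{2\sigma^2\theta^2}{(r-r')^2}.
\]
Let $p\to\Psi(r)$ and then take $\theta$ small.

(b) We mollify the value function, a device used by Krylov \cite{Krylov00}. For $t\le1$ and $y\ge0$, let
\[
\psi_0(t,x,y)=\inf_{\text{policies}}\E\big[\bar f(x+\sqrt{1-t}\,\zeta,\ y)\big].
\]
This function is bounded and uniformly continuous. For $(a,b)\in\cV$ and $0<h\le1-t$, we claim that
\begin{equation}
\psi_0(t,x,y)\le\E\big[\psi_0(t+h,\ x+\sqrt{ah}\,G,\ y+bh)\big].\label{dpp}
\end{equation}
To see this, use $(a,b)$ for time $h$, and cover all but a small part of the distribution of $G$ by finitely many short intervals. On each interval, continue with one nearly optimal policy. These finitely many policies can be run on a common refinement of their durations. After time is rescaled, the result is a policy, and \eqref{dpp} follows.

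Let $\psi$ be the average of $\psi_0(t-s_1,x+s_2,y+s_3)$ against a smooth density of $(s_1,s_2,s_3)$ supported on $(0,\delta')^3$. For small $\delta'$ we have $|\psi-\psi_0|\le\delta$, and $\psi$ has bounded derivatives of every order. Inequality \eqref{dpp} is linear and invariant under translation, so $\psi$ satisfies it too. Dividing by $h$ and letting $h\to0$ gives the differential inequality.

\section{Proof of Theorem~\ref{thmPos}}\label{appC}
Given the inputs and the state sequence, the outputs $Y_t$ are independent. Their conditional laws $w_t$ are bounded below by a constant $\beta>0$.

Fix $v=(a,b)\in\cV$. For each large dyadic $L$, choose a much larger dyadic $N$ and a $P'\in\cP_N$ with $v_N(P')$ close to $v$, and put $P=P'^{[L]}$. The synchronous form of \eqref{halve} gives $I(P)\ge LC-O(1)$. Lemma~\ref{lemScale} gives $v_L(P)\to v$ as $L\to\infty$. Let $U\sim P$, let $Y=Y^L$ be the output, and write $Y_{\sim t}$ for $Y$ with coordinate $t$ removed.

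\emph{Step 1: Single outputs are informative.} Let $\mathcal I$ be an interval of $\ell$ slots. Apply the proof of Lemma~\ref{lemCut}(b) to the two blocks outside $\mathcal I$. With Lemma~\ref{lemCap}, it gives $I(U;Y_{\mathcal I^c})\le(L-\ell)C+O(1)$. Since $C>0$, we can fix $\ell$ so that $I(U;Y_{\mathcal I}|Y_{\mathcal I^c})\ge1$ for every such interval.

Let $p$ and $p'$ be the conditional laws of $Y_{\mathcal I}$ given $(U,Y_{\mathcal I^c})$ and given $Y_{\mathcal I^c}$, respectively. Both are bounded below by $\beta^\ell$. For $t\in\mathcal I$, take the divergence between their conditional laws of coordinate $t$ given the other coordinates, averaged under $p$. Let $\theta$ be the sum of these divergences. By Pinsker's inequality, all the single-coordinate conditional laws agree to within $O(\sqrt\theta)$. Thus $\ln(p/p')$ changes by $O(\sqrt\theta)$ when one coordinate changes. It follows that $p/p'=1+O(\sqrt\theta)$, and so $D(p\|p')\le\sum(p-p')^2/p'\lesssim\theta$. Averaging, and summing over disjoint intervals, we get
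\begin{equation}
\sum_{t=1}^LI(U;Y_t|Y_{\sim t})\ge c_1L\label{single}
\end{equation}
for some $c_1>0$.

\emph{Step 2: A correlation bound.} Put $\Delta=\sum_t\big(1-1/(|\mathcal Y|\,w_t(Y_t))\big)$. Let $Y^{(t)}$ be $Y$ with coordinate $t$ replaced by an independent uniform letter. Then
\[
\E\Big[\frac{i_P(U;Y)}{|\mathcal Y|\,w_t(Y_t)}\Big]=\E\Big[\ln\frac{P_{U|Y}(U|Y^{(t)})}{P(U)}\Big]\le I(U;Y_{\sim t}),
\]
where the last step is Gibbs' inequality. By \eqref{single}, $\E[i_P(U;Y)\Delta]\ge c_1L$.

Given $U$, the energies and the states, $\Delta$ is a sum of $L$ independent bounded centered variables. So $\E[\Delta^2]\lesssim L$, and $|\Delta|\le\sqrt L\ln L$ except with probability $o(L^{-2})$. Also, $|i_P(U;Y)|\le L\ln(1/\beta)$. Hence \eqref{good} yields $\E[\bar J\Delta]\ge c_1L-o(L)$. On the other hand,
\[
\E[\bar J\Delta]=\E\big[(J-\E[J|U,E^L])\Delta\big]\lesssim L\sqrt{b_L(P)}.
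\]
Letting $L\to\infty$ shows that $b\ge b_0$ for a constant $b_0>0$.

\emph{Step 3: Consequences.} Given $G_1,\ldots,G_k$, every outcome is Gaussian with variance at least $b_0$. So $\Psi$ is Lipschitz, $\Psi(r_\varepsilon)=\varepsilon$, and $r_\varepsilon$ vanishes for at most one $\varepsilon$. For every other $\varepsilon$, Theorem~\ref{thmMain} gives $\mu_\varepsilon=2$. Finally, with $\sigma$ as in Appendix~\ref{appB}, Chebyshev's inequality gives $\Psi(0)\ge\frac34\Phi(-2\sigma/\sqrt{b_0})>0$. We have $r_\varepsilon<0$ whenever $\varepsilon<\Psi(0)$.

\section{Proof of Proposition~\ref{propEx}}\label{appD}
Let $B_{\max}=1$, and let $E_i$ be uniform on $\{0,1\}$. First consider the noiseless channel with the idle letter and $64$ letters of cost one. Fix $u\in\cU_L$, and let $\alpha$ be the expected number of slots that begin with a full battery. On average, $\alpha/2$ units of energy overflow. So the expected number of non-idle letters is at most $L/2+1-\alpha/2$.

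Given $E^{t-1}$, the output $Y_t$ reveals $E_t$ except in two cases. Either the slot begins with a full battery, or it begins with an empty one and $u$ would store an arriving unit. In the second case the next slot begins full with probability $1/2$, so the expected number of such slots is at most $2\alpha+1$. Hence $H(E^L|Y^L)\le(3\alpha+1)\ln2$.

Let $Q$ give mass $1/2$ to the idle letter and $1/128$ to each other letter. Since $Y^L$ is a function of $E^L$,
\[
D(W_u\|Q^L)\le H(E^L|Y^L)+(L/2+1-\alpha/2)\ln64\le(3L+7)\ln2.
\]
So $C\le3\ln2$. Equality is attained by choosing a uniform non-idle letter for each slot and sending it exactly when $E_t=1$. The information density is then $6\ln2\sum_tE_t$, whose variance per slot is $a_0=9\ln^22$.

Now place in parallel a cost-free DMC of capacity $C'$ that has capacity-achieving inputs with different variances $V_-<V_+$. Such DMCs exist; see \cite{WSA20}. Write $X'$ and $Y'$ for its input and output. Since $I(U;Y^L,Y'^L)\le I(U;Y^L)+I(X'^L;Y'^L)$, the combined channel has capacity $3\ln2+C'$. Product inputs attain it, and truncation at $T_L$ has a vanishing effect on their variances. So $\cV$ contains $(a_0,V_-)$ and $(a_0,V_+)$.

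Consider the policy with $h_1=h_2=1/2$ that starts with $(a_0,V_-)$ and switches to $(a_0,V_+)$ if $G_1<0$. Given $G_1$, the outcome is Gaussian with mean $\xi=\sqrt{a_0/2}\,G_1$. Its standard deviation is some $\sigma_-$ if $\xi>0$ and some $\sigma_+>\sigma_-$ if $\xi<0$. Therefore
\[
\Pr\{\zeta\le0\}=\tfrac12+\tfrac12\E\big[\Phi(-|\xi|/\sigma_-)-\Phi(-|\xi|/\sigma_+)\big]<\tfrac12.
\]
Thus $\Psi(r)<1/2$ for some $r>0$, and $r_{1/2}>0$.

\end{document}
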